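\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pro}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mor}{\mathrm{Mor}}

\title[The Chow ring of $\Mcal_0(\Pro^r,d)$: a short computation]
{A short computation of the integral Chow ring of $\Mcal_0(\Pro^r,d)$, for $d$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the presentation, due to Cavalieri and Fulghesu, of the
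integral Chow ring of $\Mcal_0(\Pro^r,d)$ for odd $d$. One interpolation formula
computes all the relations, and modulo the first two relations it collapses to a
single product. The argument works over any field, and it also proves the
conjecture of Cavalieri and Fulghesu on a minimal set of relations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and strategy of proof}
Let $\Mcal_0(\Pro^r,d)$ be the stack of degree $d$ maps from smooth rational
curves to $\Pro^r$. The purpose of this note is to give a short, self-contained
proof of the main theorem of \cite{CF23}, in the following sharpened form.

\begin{maintheorem}[Thm.~\ref{thm:pres}, Thm.~\ref{thm:gens},
Prop.~\ref{prop:min}, Thm.~\ref{thm:gf}]
Let $r\geq 1$, and let $d\geq 1$ be odd. Then
\[
A^*(\Mcal_0(\Pro^r,d))=
\frac{\Z[c_1,c_2]}{(\alpha^{r,d}_{i,k})_{1\le i\le d,\ 0\le k\le i}},
\]
with $\deg c_i=i$ and $\alpha^{r,d}_{i,k}$ homogeneous of degree $ir+k$. The
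relations with the following indices generate the ideal, and none of them can be
omitted:
\begin{itemize}
\item $i=1$ and $k=0,1$;
\item $i$ is a prime divisor of $d$ and $k=0$.
\end{itemize}
The series $\Acal_{i,k}(d)=\sum_{r\geq 0}\alpha^{r,d}_{i,k}$ satisfy
\begin{align}
\Acal_{1,0}(d)&=\frac{d}{(1+\frac{d-1}{2}c_1)(1-\frac{d+1}{2}c_1)+d^2c_2},
\label{eq:A10}\\
\Acal_{1,1}(d)&=\frac{1+\frac{d-1}{2}c_1}
{(1+\frac{d-1}{2}c_1)(1-\frac{d+1}{2}c_1)+d^2c_2}-1,\label{eq:A11}\\
\Acal_{i,0}(d)&=\sum_{j=0}^i\frac{(-1)^j}{i!\,(l_2-l_1)^i}\binom ij
\left[\left(1-\frac{\prod_{m=0}^{d}w_m}{\prod_{m=j}^{d-i+j}w_m}\right)^{-1}
-1\right].\label{eq:Ai0}
\end{align}
Here $c_1=-l_1-l_2$, $c_2=l_1l_2$ and
$w_m=\frac{c_1}{2}+(m-\frac d2)(l_2-l_1)$.
\end{maintheorem}

The generating set in \cite{CF23} consists of $\alpha_{1,0}$, $\alpha_{1,1}$ and
the $\alpha_{i,0}$ for all prime powers $i\le d$. It contains the set above, so
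the theorem of \cite{CF23} follows. That the prime divisors of $d$ suffice, and
are all needed, is the conjecture with which that paper ends.

The proof has two steps. First we write the stack as the quotient by $\GL_2$ of
an open set in a vector space. The complement of this set is covered by vector
bundles over projective spaces. This yields the presentation, and Lagrange
interpolation expresses each $\alpha_{i,k}$ as a sum of $i+1$ terms. The three
generating functions are then geometric series.

The second step rests on the identity
\[
\alpha_{1,1}+l_1\alpha_{1,0}=w_0^{r+1}.
\]
Geometrically, $w_0$ is the hyperplane class of $\Pro^r$ pulled back to the
universal curve. The identity allows us to compute modulo $w_0^{r+1}$, where only
one of the $i+1$ terms survives. After dehomogenizing, $\alpha_{i,0}$ becomes
\[
\frac{\big((w+d)(w+d-1)\cdots(w+d-i+1)\big)^{r+1}}{i!}\in\Z[w]/(w^{r+1}),
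\]
and the redundant relations are found by counting powers of a prime in this
fraction.

\subsection{History and comparison with earlier work}
With rational coefficients the ring was determined by Pandharipande \cite{Pan}.
The integral result is due to Cavalieri and Fulghesu \cite{CF23}, who have since
treated $d=2$ in \cite{CF26}, computing the relations there by localization.

Much of our first step is borrowed. From \cite{CF23} we take the twist by the
determinant that replaces $\PGL_2$ with $\GL_2$, and the envelope by common
factors, which is modelled on \cite{Vis}. The case $k=0$ of
Proposition~\ref{prop:formula} is also found in \cite{CF23}. As in \cite{Pan}, we
stay in the vector space of tuples of forms; the class of our $Z_1$ is computed
there as an $(r+1)$-th power. Integration over a projective space of binary forms
by interpolation is used by Feh\'er, N\'emethi and Rim\'anyi \cite{FNR}, as is
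the Leibniz rule for divided differences, of which the identity above is an
instance. Testing membership in an ideal after passing to the maximal torus is a
device of Edidin and Fulghesu \cite{EF}. Whatever we need from these papers is
proved below.

The new ingredient is the reduction modulo $w_0^{r+1}$. It replaces the geometric
comparison of the components of the envelope in \cite{CF23}, along with the use
of Lucas's theorem, and it settles the conjecture, of which we know no earlier
proof. Two other parts of the original argument disappear as well. Since we do
not projectivize the space of tuples, there is no hyperplane class to eliminate
and no ambient relation to dispose of. Since one formula covers all $(i,k)$, the
recursion on $r$ and the induction on $d$ that gave \eqref{eq:A10} and
\eqref{eq:A11} are not needed.

\subsection{Notation}
The base field is arbitrary. We write $d=2s+1$ and $n=r+1$, and usually drop the
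superscripts $r,d$. Let $G=\GL_2$, with diagonal torus $T$ and standard
representation $E$. Let $x,y$ be the standard basis of $E^\vee$, with $T$-weights
$l_1,l_2$, and let $W_i=\Sym^iE^\vee$ be the space of forms of degree $i$ in
$x,y$. Put $c_i=c_i(E)$ and $\delta=l_2-l_1$. The equivariant Chow rings of a
point are
\[
R=A^*_G=\Z[c_1,c_2]\ \subset\ S=A^*_T=\Z[l_1,l_2].
\]
We use only the following basic facts of equivariant intersection theory
\cite{EG,Ful}.
\begin{itemize}
\item For $X$ smooth, $A^*([X/G])=A^*_G(X)$.
\item For $Y\subset X$ closed and invariant,
$A^G_*(Y)\to A^G_*(X)\to A^G_*(X\smallsetminus Y)\to0$ is exact.
\item Pull-back to the total space of a vector bundle is an isomorphism, and the
zero scheme of a regular section represents the top Chern class.
\item If $\Pro(W)$ is the space of lines in a representation of dimension $i+1$,
and $h=c_1(\Ocal(1))$, then $A^*_G(\Pro(W))$ has the $R$-basis $1,h,\dots,h^i$.
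Push-forward to the point extracts the coefficient of $h^i$.
\end{itemize}

\section{A presentation of the stack}

Let $V=W_d\otimes(\det E)^{\otimes(s+1)}$. The monomial $x^{d-m}y^m$ of $V$ has
weight
\[
w_m=(s+1)c_1+(d-m)l_1+ml_2=\frac{c_1}2+\Big(m-\frac d2\Big)\delta=w_0+m\delta.
\]
Let $\Delta\subset V^{n}$ be the closed set of tuples $f=(f_0,\dots,f_r)$ with a
common zero on $\Pro^1=\Pro(E)$, and let $U$ be its complement.

\begin{propos}\label{prop:stack}
We have $\Mcal_0(\Pro^r,d)\cong[U/G]$. Consequently
$A^*(\Mcal_0(\Pro^r,d))=R/I$, where $I$ is the image of $A_*^G(\Delta)$ in
$A^*_G(V^n)=R$.
\end{propos}

\begin{proof}
A family of smooth rational curves is \'etale locally trivial, so
$\Mcal_0(\Pro^r,d)=[\Mor_d/\PGL_2]$, where $\Mor_d\subset\Pro(V^n)$ is the scheme
of degree $d$ morphisms $\Pro^1\to\Pro^r$. A scalar matrix $\lambda$ acts on $V$
by $\lambda^{-d}\lambda^{2s+2}=\lambda$. Hence the equivariant map $U\to\Mor_d$
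is a torsor under the center $\G_m$ of $G$, and
$[U/G]\cong[\Mor_d/(G/\G_m)]=[\Mor_d/\PGL_2]$. The second statement follows by
excision.
\end{proof}

\section{Generators and relations}

Fix $1\le i\le d$. On $\Pro(W_i)$, multiplication of forms gives a map of
equivariant vector bundles
\[
\Ocal(-1)\otimes W_{d-i}\otimes(\det E)^{\otimes(s+1)}
\longrightarrow V\otimes\Ocal,
\]
which is injective on every fiber. Its cokernel $Q_i$ is a vector bundle of rank
$i$, whose fiber at $[g]$ is the quotient of $V$ by the multiples of $g$.

\begin{defi}\label{def:alpha}
Let
\[
Z_i=\{([g],f)\in\Pro(W_i)\times V^n\ :\ g\text{ divides }f_0,\dots,f_r\}
\]
be the total space of the kernel of $V^n\otimes\Ocal\to Q_i^{\oplus n}$. The
projection $\pi_i:Z_i\to V^n$ is proper, and for $0\le k\le i$ we set
\[
\alpha_{i,k}=\pi_{i*}(h^k)\in A^*_G(V^n)=R.
\]
This class is homogeneous of degree $ni-i+k=ir+k$. The definition also makes
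sense for $r=0$, where it supplies the first term of $\Acal_{i,k}(d)$.
\end{defi}

\begin{theorem}\label{thm:pres}
The ideal $I$ is generated by the classes $\alpha_{i,k}$, for $1\le i\le d$ and
$0\le k\le i$.
\end{theorem}

\begin{proof}
Let $Z=\bigsqcup_i Z_i$. The proper map $Z\to\Delta$ is surjective on $K$-points
for every field $K$. Indeed, the greatest common divisor of a nonzero tuple of
forms over $K$ is defined over $K$, and the zero tuple is divisible by $x$.

The equivariant Chow groups of a scheme $X$ are ordinary Chow groups of
$X_G=(X\times F)/G$, where $F$ is the variety of $2\times N$ matrices of rank two
and $N\gg0$. The torsor $F\to F/G$ over the Grassmannian is Zariski locally
trivial, so $Z_G\to\Delta_G$ is again proper and surjective on $K$-points. Given
a subvariety of $\Delta_G$, lift its generic point to a point of $Z_G$ with the
same residue field; the closure of the lift maps birationally onto the
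subvariety. Thus $A_*^G(Z)\to A_*^G(\Delta)$ is surjective.

Finally, $Z_i$ is a vector bundle over $\Pro(W_i)$, so $A^*_G(Z_i)$ has the
$R$-basis $1,h,\dots,h^i$, and $\pi_{i*}$ is $R$-linear.
\end{proof}

\begin{propos}\label{prop:formula}
For $0\le j\le i$ put $e_{i,j}=(w_0\cdots w_{j-1})(w_{d-i+j+1}\cdots w_d)$, empty
products being $1$. For every $r\geq0$,
\begin{equation}\label{eq:formula}
i!\,\delta^i\,\alpha_{i,k}
=\sum_{j=0}^i(-1)^j\binom ij(-il_1-j\delta)^k\,e_{i,j}^{\,n}\qquad\text{in }S.
\end{equation}
\end{propos}

\begin{proof}
The subbundle $Z_i\subset\Pro(W_i)\times V^n$ is the zero scheme of the
tautological section of $Q_i^{\oplus n}$, which is regular. So $\alpha_{i,k}$ is
the push-forward of $h^kc_i(Q_i)^n$ from $\Pro(W_i)$ to the point. Write
\[
h^kc_i(Q_i)^n=P(h),\qquad P\in R[t],\quad \deg P\le i.
\]
Then $\alpha_{i,k}$ is the coefficient of $t^i$ in $P$.

Restrict this equation to the $T$-fixed point $[x^{i-j}y^j]$. There $h$ becomes
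$t_j=-il_1-j\delta$. The multiples of $x^{i-j}y^j$ in $V$ have weights
$w_j,\dots,w_{d-i+j}$, so $c_i(Q_i)$ becomes $e_{i,j}$, the product of the other
weights. Hence $P(t_j)=t_j^ke_{i,j}^n$, and Lagrange interpolation gives
\[
\alpha_{i,k}=\sum_{j=0}^i\frac{P(t_j)}{\prod_{m\neq j}(t_j-t_m)}
=\sum_{j=0}^i\frac{t_j^k\,e_{i,j}^n}{(-1)^j\,j!\,(i-j)!\,\delta^i}.\qedhere
\]
\end{proof}

For $i=1$ the formula reads $\delta\alpha_{1,k}=(-l_1)^kw_d^n-(-l_2)^kw_0^n$, so
\begin{equation}\label{eq:first}
\alpha_{1,0}=\frac{w_d^n-w_0^n}{\delta},\qquad
\alpha_{1,1}+l_1\alpha_{1,0}=w_0^n.
\end{equation}

\begin{rmk}
Our classes coincide with those of \cite{CF23}. There, $h^k$ is pushed forward
along $\Pro(W_i)\times\Pro(W_{d-i}^n)\to\Pro(W_d^n)$, and the hyperplane class of
the target is set equal to $(s+1)c_1$. This substitution is the pull-back to
$V^n\smallsetminus0$, over which the map becomes $\pi_i$. Removing the origin has
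no effect in degrees below $n(d+1)$, and $ir+k\le nd$.
\end{rmk}

\section{Eliminating redundant relations}

In this section $r\geq1$, that is, $n\geq2$. Since $w_0+s\delta=w_s=-l_2$, we
have $S=\Z[w_0,\delta]$. In \eqref{eq:formula} every term with $j\geq1$ is
divisible by $w_0^n$, and $i!\,\delta^i$ is not a zero divisor modulo $w_0^n$.
Therefore
\begin{equation}\label{eq:collapse}
i!\,\delta^i\alpha_{i,0}\equiv(w_{d-i+1}\cdots w_d)^n,\qquad
\alpha_{i,k}\equiv(-il_1)^k\alpha_{i,0}\pmod{w_0^n}.
\end{equation}
We dehomogenize by means of the ring homomorphism
\[
\rho:S/(w_0^n)\longrightarrow B=\Z[w]/(w^n),\qquad
w_0\mapsto w,\quad\delta\mapsto1.
\]
In each degree $m\geq r$ the source has the basis $w_0^j\delta^{m-j}$,
$0\le j\le r$, so $\rho$ maps the part of degree $m$ bijectively onto $B$. By
\eqref{eq:collapse}, the elements $a_i=\rho(\alpha_{i,0})$ of the torsion-free
ring $B$ satisfy
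\begin{equation}\label{eq:ai}
a_1=(w+d)^n,\qquad i!\,a_i=a_1\Pi_i,\qquad\text{where }
\Pi_i=\prod_{m=1}^{i-1}(w+d-m)^n.
\end{equation}

For a prime $p$, the ring $B_{(p)}=\Z_{(p)}[w]/(w^n)$ is local with maximal ideal
$(p,w)$. Thus $w+m$ is a unit in it exactly when $p\nmid m$.

\begin{lemma}\label{lem:local}
Let $p$ be a prime and $1\le i\le d$. The following hold in $B_{(p)}$.
\begin{enumerate}
\item[(a)] If $p\nmid d$ or $i<p$, then $a_i\in(a_1)$.
\item[(b)] If $p\mid d$ and $i\geq p$, then $(a_1)=(pa_p)$ and $a_i\in(a_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p\nmid d$ then $a_1$ is a unit, and if $i<p$ then $i!$ is a unit.

(b) Both $\Pi_p$ and $(p-1)!$ are units, so $(a_1)=(pa_p)$. By \eqref{eq:ai} it
remains to show that $i!$ divides $p\,\Pi_i$. Let $q=\lfloor i/p\rfloor$. As $d$
is odd we have $p\geq3$, so the exponent of $p$ in $i!$ is
\[
v=q+\lfloor q/p\rfloor+\lfloor q/p^2\rfloor+\cdots<3q/2.
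\]
If $q=1$, then $v=1$ and we are done. If $q\geq2$, then $3q/2\le2q-1$, so
$v\le2q-2$. On the other hand, the factors with $m=p,2p,\dots,(q-1)p$ show that
$\Pi_i\in(p,w)^{n(q-1)}$. Since $w^n=0$, it follows that $\Pi_i$ is divisible by
$p^{n(q-2)+1}$. As $n\geq2$, the element $p\,\Pi_i$ is divisible by $p^{2q-2}$.
\end{proof}

\begin{theorem}\label{thm:gens}
The ideal $I$ is generated by $\alpha_{1,0}$, $\alpha_{1,1}$ and the classes
$\alpha_{p,0}$, where $p$ is a prime divisor of $d$.
\end{theorem}

\begin{proof}
Let $J\subset R$ be the ideal generated by these classes. Since
$S=R\oplus Rl_1$, we have $JS\cap R=J$, so it is enough to show that every
$\alpha_{i,k}$ lies in $JS$. By \eqref{eq:first}, $w_0^n\in JS$. By
\eqref{eq:collapse}, we then only need to treat $\alpha_{i,0}$, where $i\geq2$ is
not a prime divisor of $d$.

Let $j$ range over $1$ and the prime divisors of $d$ smaller than $i$. By
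Lemma~\ref{lem:local}, $a_i$ lies in the ideal generated by the $a_j$ in every
$B_{(p)}$, hence also in $B$. Write $a_i=\sum_jb_ja_j$. As $(i-j)r\geq r$, we can
choose $\beta_j\in S$ homogeneous of degree $(i-j)r$ with $\rho(\beta_j)=b_j$.
Then $\alpha_{i,0}-\sum_j\beta_j\alpha_{j,0}$ is homogeneous of degree $ir$ and
is killed by $\rho$, so it is a multiple of $w_0^n$. Thus $\alpha_{i,0}\in JS$.
\end{proof}

The next statement is the remaining half of the conjecture. It is not needed for
the theorem of \cite{CF23}.

\begin{propos}\label{prop:min}
None of the generators in Theorem~\ref{thm:gens} can be omitted.
\end{propos}

\begin{proof}
The degrees $r$, $r+1$ and $pr\geq3r$ are distinct, so a redundant generator
would lie in the ideal generated by those of lower degree. By \eqref{eq:first},
$\alpha_{1,0}\equiv d^n\delta^r\pmod{w_0}$. Hence $\alpha_{1,0}$ is nonzero and
does not divide $w_0^n$, and so it does not divide $\alpha_{1,1}$. If
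$\alpha_{p,0}$ were redundant, then \eqref{eq:collapse} and Lemma~\ref{lem:local}
would give $a_p\in(a_1)=(pa_p)$ in the local ring $B_{(p)}$. This forces $a_p=0$
and then $a_1=0$, which is false.
\end{proof}

\section{Relations in generating function form}

\begin{theorem}\label{thm:gf}
Formulas \eqref{eq:A10}, \eqref{eq:A11} and \eqref{eq:Ai0} hold.
\end{theorem}

\begin{proof}
We sum over $r\geq0$, using $\sum_{r\geq0}e^{r+1}=(1-e)^{-1}-1$. Formula
\eqref{eq:formula} with $k=0$ gives \eqref{eq:Ai0} at once. (Since
$\alpha_{i,0}\in R$, one may also exchange $l_1$ and $l_2$ in it, as in the
statement of \cite{CF23}.)

From $w_0+w_d=c_1$, $4w_0w_d=c_1^2-d^2\delta^2$ and $\delta^2=c_1^2-4c_2$ we get
\[
D:=(1-w_0)(1-w_d)
=\Big(1+\frac{d-1}2c_1\Big)\Big(1-\frac{d+1}2c_1\Big)+d^2c_2.
\]
Since $w_d-w_0=d\delta$ and $w_d+dl_1=-\frac{d-1}2c_1$, summing \eqref{eq:first}
gives
\begin{align*}
\Acal_{1,0}(d)&=\frac1\delta\Big(\frac1{1-w_d}-\frac1{1-w_0}\Big)=\frac dD,\\
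\Acal_{1,1}(d)&=\frac1{1-w_0}-1-\frac{dl_1}D=\frac{1+\frac{d-1}2c_1}{D}-1.
\qedhere
\end{align*}
\end{proof}

This completes the proof of the Main Theorem.

\section{Examples}

\subsection{The case $d=1$}
Here $D=1-c_1+c_2$, and the two relations are the terms of degrees $r$ and $r+1$
of $1/D$. This is the classical presentation of the Chow ring of the Grassmannian
of lines in $\Pro^r$.

\subsection{The case $r=2$ and $d=3$}
Theorem~\ref{thm:gf} gives $\alpha_{1,0}=9c_1^2-27c_2$ and
$\alpha_{1,1}=8c_1^3-27c_1c_2$. In $B=\Z[w]/(w^3)$, formula \eqref{eq:ai} gives
\[
a_1=9(w^2+3w+3),\qquad a_2=(3w^2+6w+4)\,a_1,\qquad a_3=471w^2+198w+36.
\]
So $\alpha_{2,0}$ is redundant, whereas $\alpha_{3,0}$ is not, because
$9\nmid471$. This agrees with the machine computation in \cite{CF23}.

\end{document}
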